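\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Lagrange--Dirichlet theorem for smooth area-preserving maps]{A Lagrange--Dirichlet theorem for smooth area-preserving maps with applications to the stability of resonant periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a degenerate fixed point of a planar area-preserving map of class $\mathcal C^\infty$ is Lyapunov stable whenever the generating function has a strict local extremum there. No twist, analyticity or finite order condition is assumed. It follows that an isolated resonant periodic solution of a smooth planar Hamiltonian system is stable if and only if its index is equal to one. This removes the analyticity assumption from a criterion of Sim\'o, and gives the counterpart for rational frequencies of Herman's last geometric theorem. The invariant curves are obtained from a successor map, by exchanging the roles of time and angle.
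\end{abstract}

\maketitle

\section{Introduction}\label{section-1}

The usual way of proving that a periodic solution of a planar Hamiltonian system is stable is to compute a normal form of the Poincar\'e map until a nonzero coefficient shows up, and then to apply Moser's twist theorem \cite{Mo-62}. For a system of class $\mathcal C^\infty$ such a coefficient may never show up, and one would like to know when stability can be decided without it.

Let $f$ be an area- and orientation-preserving diffeomorphism of class $\mathcal C^\infty$ between two neighborhoods of the origin in $\R^2$, with $f(0)=0$. We will call it a \textit{smooth symplectic map}. The origin is \textit{stable} if each of its neighborhoods contains the forward orbits of all sufficiently close points. This requires the multipliers, i.e., the eigenvalues of $Df(0)$, to be of the form $e^{\pm2\pi i\alpha}$ with $\alpha\in\R$. If $\alpha$ is Diophantine, the origin is always stable, by Herman's last geometric theorem \cite{FaKr-09}. For Liouville numbers there are unstable examples \cite{AnKa-70,FaSa-05}.

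This paper deals with the remaining case $\alpha=p/q$, whose study goes back to Levi-Civita \cite{LC-01}. Replacing $f$ by $f^q$, we can suppose that the origin is \textit{degenerate}, meaning that both multipliers are equal to $1$. The midpoint of $z$ and $f(z)$ is then a local coordinate, and there is a unique smooth \textit{generating function} $S$ near the origin such that $S(0)=0$ and
\begin{equation}\label{gen}
f(z)-z=J\nabla S\Bigl(\frac{z+f(z)}{2}\Bigr),
\quad\text{where } J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
In 1982, Sim\'o \cite{Si-82} proved that a degenerate fixed point of a \textit{real analytic} map, other than the identity, is stable exactly when the generating function has a strict extremum. For an isolated fixed point, this amounts to the fixed point index being equal to $1$. Dancer and Ortega \cite{DaOr-94} later showed that the index condition is necessary for stability even for homeomorphisms. To the best of our knowledge, it has remained open whether either condition is \textit{sufficient} for smooth maps.

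The difficulty is that a strict extremum of a smooth function need not be visible on any Taylor polynomial. The function may be flat, its level curves may have very complicated shapes, and critical points may accumulate at the origin. There is then no model system to be perturbed. Moreover, the examples in \cite{AnKa-70} show that flat terms are able to destroy stability.

We will see that both conditions are nevertheless sufficient. We follow the point of view of Feltrin, Fonda and Sfecci \cite{FeFoSf-24}, who replace the Poincar\'e map by the \textit{successor map}, which records the time and the position of a solution after one turn around the origin. Taking the angle as independent variable, with time and energy as conjugate unknowns, they identify it with the Poincar\'e map of a new Hamiltonian system. In their problem the twist is due to the return time being small for large solutions. In ours, it is due to the return time being large near a degenerate point, so that it cannot be constant. The main task is to detect this variation at a place where the twist theorem can be applied.

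In Section~\ref{section-2} we write $f$ as the time-one map of a Hamiltonian system which is autonomous up to an arbitrarily high power of the energy. In Section~\ref{section-3} we prove that the autonomous part has closed orbits on which the period, the speed and the twist are all controlled by \textit{universal} powers of a small parameter. In Section~\ref{section-4} we study the successor map near these orbits and obtain our main result, Theorem~\ref{main}: if $S$ has a strict local extremum, then the origin is surrounded by arbitrarily small invariant curves. Section~\ref{section-5} contains some applications, the first of which is the following criterion.

\begin{corollary}\label{cor-intro}
Let $f$ be a smooth symplectic map whose multipliers are $q$-th roots of unity, and let the origin be an isolated fixed point of $f^q$. Then, the origin is stable for $f$ if and only if its fixed point index for $f^q$ is equal to $1$.
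\end{corollary}

We also deduce that the equilibrium of $\ddot x+g(t,x)=0$ is stable for every smooth time-periodic restoring force having no linear part.

Besides \cite{Si-82}, stability criteria for degenerate or resonant fixed points can be found, e.g., in \cite{AhEl-90,CaMe-99,NuOr-00}; they all rest on a nonvanishing term of finite order. Without such an assumption, the closest result we know is that of Yan \cite{Ya-16}, which produces periodic orbits spending most of their time near a degenerate point of index one, but gives no information on stability. As for the tools, the exchange of time and angle was combined with the twist theorem by Levi \cite{Le-91}, invariant curves of successor maps were studied by Ortega \cite{Or-96}, and the interpolation of a map by a Hamiltonian flow is taken from \cite{BeGi-94,HaLuWa-06}.

\section{An almost autonomous Hamiltonian system}\label{section-2}

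Given a function $F$, we write $X_F=J\nabla F$ and denote by $\phi_F^t$ the flow of $X_F$. We set $\T=\R/\mathbb Z$ and $B_r=\{|z|<r\}$. If $F$ has a strict local minimum $F(0)=0$, we denote by $U_c(F)$ the connected component of $\{F<c\}$ containing the origin; these sets shrink to the origin as $c\to0^+$. If moreover $\|D^2F\|\le1$, then $0\le F(z-\nabla F(z))\le F(z)-\frac12|\nabla F(z)|^2$, so that Glaeser's inequality \cite{Gl-63}
\begin{equation}\label{glaeser}
|\nabla F|^2\le 2F
\end{equation}
holds near the origin. Throughout the paper $c>0$ is a sufficiently small parameter, and the constants implied in $O(\cdot)$ do not depend on it.

Let $f$ be a smooth symplectic map satisfying the following two conditions.
\begin{enumerate}[leftmargin=36pt,label=\textup{$(S_{\arabic*})$}]
\item\label{S1} Both multipliers are equal to $1$.
\item\label{S2} $S(z)>0$, for every sufficiently small $z\neq0$.
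\end{enumerate}
By \eqref{gen} and \ref{S1} we have $JD^2S(0)=Df(0)-I$, a nilpotent matrix. In particular, $\det D^2S(0)=0$.

An affine change of variables $z=z_0+Lw$, with $\det L>0$, transforms $X_F$ into $X_{\widetilde F}$, where
\begin{equation}\label{affine}
\widetilde F(w)=\frac{F(z_0+Lw)-F(z_0)}{\det L}.
\end{equation}
Since it preserves midpoints, it transforms $f$ into the map generated by $\widetilde S$. A nilpotent matrix has symplectic conjugates of arbitrarily small norm. Hence, by a linear symplectic change of variables, we can make $\|D^2S(0)\|$ as small as we wish, without affecting \ref{S1} and \ref{S2}.

\begin{proposition}\label{prop-int}
Assume \ref{S1} and \ref{S2}, and let $n\ge2$ be an integer. After a linear symplectic change of variables, $f$ is, near the origin, the time-one map of a smooth Hamiltonian
\[
H(t,z)=E(z)+R(t,z),
\]
which is $1$-periodic in $t$ and has the following properties:
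\begin{enumerate}[leftmargin=36pt,label=\textup{$(E_{\arabic*})$}]
\item\label{E1} $E(0)=0$, and $E(z)>0$ for $z\ne0$;
\item\label{E2} $\det D^2E(0)=0$, and $\|D^2E\|\le1$;
\item\label{E3} $\|\nabla_zR\|_{\mathcal C^n(\R\times U_{3c}(E))}=O(c^n)$, as $c\to0^+$.
\end{enumerate}
\end{proposition}

Formula \eqref{gen} is one step of the implicit midpoint rule for $X_S$. We will use the backward error analysis of this symplectic Runge--Kutta method, see \cite[Sections~IX.1, IX.3 and~IX.9]{HaLuWa-06}. Recall that the \textit{elementary Hamiltonian} of $F$ associated with a tree is obtained by placing $D^kF$ at each vertex of degree $k$ and contracting with $J$ along each edge.

\begin{lemma}[\cite{HaLuWa-06}]\label{lem-bea}
There are expressions $Q_1[F]=F$, $Q_2[F]=0$, $Q_3[F],\dots$, where $Q_j[F]$ is a linear combination with universal coefficients of the elementary Hamiltonians of the trees with $j$ vertices, such that the following holds for every $N$. The map generated by $\varepsilon F$ as in \eqref{gen} and the time-one map of $\sum_{j=1}^N\varepsilon^jQ_j[F]$ have the same Taylor expansion in $\varepsilon$ up to order $N$.
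\end{lemma}

By Taylor's formula, the difference of these two maps is $O(\varepsilon^{N+1})$ in $\mathcal C^k(B_{1/2})$ for every $k$, uniformly for $F$ in a bounded subset of $\mathcal C^\infty(\overline B_1)$. Notice also that $Q_j[\varepsilon F]=\varepsilon^jQ_j[F]$ and that, since $LJL^{\top}=(\det L)J$, each $Q_j$ commutes with the transformation \eqref{affine}, up to an additive constant.

\begin{proof}[Proof of Proposition~\ref{prop-int}]
We take $N=11n$ and $E=\sum_{j=1}^NQ_j[S]$, and we assume $\|D^2S\|\le1$ near the origin. A tree with $j\ge3$ vertices either is a path or has at least three leaves. Therefore,
\[
|E-S|\le C_N\|D^2S\|\,|\nabla S|^2+O(|\nabla S|^3),
\]
where $C_N\ge1$ depends only on $N$. We choose the linear coordinates so that $\|D^2S(0)\|\le1/(8C_N)$. By \eqref{glaeser}, near the origin we have
\begin{equation}\label{comparable}
\tfrac12S\le E\le2S .
\end{equation}
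Hence $0\le D^2E(0)\le2D^2S(0)$, and \ref{E1}, \ref{E2} hold in a small disc. The proof of \ref{E3} is divided into three steps.

\smallskip
\paragraph{\textit{Step~1. The Hessian has a small eigenvalue.}}
Let $z_0\in U_c(S)$, let $\mu$ be the lowest eigenvalue of $D^2S(z_0)$, with unit eigenvector $e_1$, and let $M$ be a Lipschitz constant for $D^2S$. We claim that
\begin{equation}\label{mu}
|\mu|=O(c^{1/4}).
\end{equation}
From $0\le S(z_0+re_1)+S(z_0-re_1)\le2c+\mu r^2+Mr^3$, with $r=c^{1/3}$, we get $\mu\ge-(2+M)c^{1/3}$. Suppose now that $\mu>(2M+6)c^{1/4}$. On the circle with center $z_0$ and radius $r=c^{1/4}$ we have, by \eqref{glaeser},
\[
S\ge-\sqrt{2c}\,r+\tfrac12\mu r^2-Mr^3>c .
\]
The connected set $U_c(S)$ thus lies inside this circle, so $|z_0|<c^{1/4}$. The lowest eigenvalue of $D^2S(0)$ being $0$, it follows that $\mu\le Mc^{1/4}$, a contradiction.

\smallskip
\paragraph{\textit{Step~2. An anisotropic rescaling.}}
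We complete $e_1$ to a positively oriented orthonormal basis $(e_1,e_2)$, and apply \eqref{affine} with
\[
Lw=c^{1/4}w_1e_1+c^{3/8}w_2e_2 .
\]
Set $\varepsilon=c^{1/8}$. At $w=0$, the first derivatives of $\widetilde S$ are $O(\varepsilon)$ by \eqref{glaeser}, and the Hessian is diagonal with entries $\mu c^{-1/8}$ and $O(c^{1/8})$, which are $O(\varepsilon)$ by \eqref{mu}. The derivatives of order $j\ge3$ are $O(c^{j/4-5/8})=O(\varepsilon)$ on $\overline B_1$. So, $\widetilde S=\varepsilon F$, where $F$ remains in a bounded subset of $\mathcal C^\infty(\overline B_1)$ as $c$ and $z_0$ vary.

In the variable $w$, the maps $f$ and $\phi_E^1$ are precisely those compared in Lemma~\ref{lem-bea}. Going back to the variable $z$, each derivative costs at most a factor $c^{-3/8}$. Hence the derivatives of $f-\phi_E^1$ at $z_0$ up to order $n$ are $O(c^{(N-3n)/8})=O(c^n)$. Since $U_{5c}(E)\subseteq U_{10c}(S)$ by \eqref{comparable}, the symplectic map $k=\phi_E^{-1}\circ f$ satisfies
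\begin{equation}\label{k-est}
\|k-\id\|_{\mathcal C^n(U_{5c}(E))}=O(c^n).
\end{equation}
In particular, $Dk(0)=I$.

\smallskip
\paragraph{\textit{Step~3. The time-dependent term.}}
Let $W$ be the generating function of $k$. For $s\in[0,1]$, let $k_s$ be the map generated by $sW$, and set $m_s=(\id+\frac s2X_W)^{-1}$. Differentiating in $s$, with $z$ fixed, the relations $z=m-\frac s2X_W(m)$ and $k_s(z)=2m-z$, and using $J(DX_W)^\top=-(DX_W)J$, we find
\[
\partial_sk_s(z)=\bigl(I-\tfrac s2DX_W(m)\bigr)^{-1}X_W(m)=X_{W\circ m_s}(k_s(z)).
\]
Let $\sigma\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. The isotopy $\phi_E^t\circ k_{\sigma(t)}$ joins the identity to $f$, and its Hamiltonian is $E+R$, with
\[
R(t,\cdot)=\sigma'(t)\,W\circ m_{\sigma(t)}\circ\phi_E^{-t}.
\]
This function vanishes for $t$ near $0$ and $1$, so it has a smooth $1$-periodic extension.

We have $X_W=(k-\id)\circ\nu$, where $\nu$ is the inverse of $\frac12(\id+k)$. The maps $\nu$ and $m_s$ being Lipschitz continuous,
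\[
|\nu(z)-z|=O(|k(z)-z|),\qquad |m_s(z)-z|=O(|\nabla W(z)|).
\]
Since $n\ge2$, we deduce from \eqref{k-est} that $\nu(U_{4c}(E))\subseteq U_{5c}(E)$, then that $\nabla W=O(c^n)$ in $\mathcal C^n(U_{4c}(E))$, and finally that $m_s(U_{3c}(E))\subseteq U_{4c}(E)$. The set $U_{3c}(E)$ is invariant under $\phi_E^t$, so \ref{E3} follows by the chain rule.
\end{proof}

\section{Closed orbits with a controlled twist}\label{section-3}

In this section $E$ is any smooth function satisfying \ref{E1} and \ref{E2} on a disc $\overline B_{2r}$. We write $U_c=U_c(E)$ and denote by $M\ge1$ a Lipschitz constant for $D^2E$.

We call \textit{cycle} a nonconstant periodic orbit of $X_E$ which surrounds the origin. Moving a cycle along the vector field
\[
Y=\frac{\nabla E}{|\nabla E|^2},
\]
we embed it in a smooth family of cycles $\gamma_h\subseteq\{E=h\}$, whose periods will be denoted by $\tau(h)$. For a smooth function $\chi$, the time integral $\int_{\gamma_h}\chi\,\mathrm dt$ is the flux of $\chi Y$ through $\gamma_h$. By the divergence theorem and the coarea formula,
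\begin{equation}\label{flux}
\frac{\mathrm d}{\mathrm dh}\int_{\gamma_h}\chi\,\mathrm dt=\int_{\gamma_h}\dive(\chi Y)\,\mathrm dt .
\end{equation}
By \ref{E2}, we have $|\dive Y|\le2|\nabla E|^{-2}$.

\begin{proposition}\label{prop-twist}
For every sufficiently small $c>0$ there is a cycle $\gamma\subseteq U_{2c}$, with energy $h_*$, such that
\[
\tau(h_*)\le\frac2c,\qquad \min_\gamma|\nabla E|\ge c^{10},\qquad|\tau'(h_*)|\ge1 .
\]
\end{proposition}

It is essential that the exponents do not depend on $E$. In order to prove the proposition, we introduce the set of saddles
\[
\mathcal P_c=\bigl\{p\in B_r\colon\nabla E(p)=0,\ \det D^2E(p)\le-\tfrac12c^2\bigr\}.
\]
At such a point, both eigenvalues of $D^2E(p)$ have modulus in $[c^2/2,1]$. Hence there is no other critical point within distance $c^2/(2M)$ from $p$, and
\begin{equation}\label{count}
\#\mathcal P_c=O(c^{-4}).
\end{equation}
We first show that a cycle of moderate period can be very slow only near $\mathcal P_c$.

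\begin{lemma}\label{lem-saddle}
Let $c$ be sufficiently small, and let $\gamma\subseteq U_{2c}$ be a cycle with period $\tau\le2/c$. If $z_0\in\gamma$ and $|\nabla E(z_0)|\le c^5$, then there is $p\in\mathcal P_c$ with
\[
|z_0-p|\le2c^{-2}|\nabla E(z_0)| .
\]
\end{lemma}

\begin{proof}
Let $z(t)=\phi_E^t(z_0)$ and $\xi=\dot z$. We start by estimating from below the diameter $D$ of $\gamma$, in the spirit of \cite{Yo-69}. Since $\gamma$ surrounds the origin, $|z(t)|\le D$. The matrix $A_0=JD^2E(0)$ thus satisfies
\[
A_0^2=0,\qquad\|A_0\|\le1,\qquad|\dot\xi-A_0\xi|\le MD|\xi| .
\]
For a $\tau$-periodic function $u$ with zero mean one has
\begin{equation}\label{wirt}
\|u\|_\infty\le\tau\|\dot u\|_\infty .
\end{equation}
Applying this first to $A_0\xi$ and then to $\xi$, we get $\|A_0\xi\|_\infty\le\tau MD\|\xi\|_\infty$ and $1\le\tau(\tau+1)MD$. Therefore,
\begin{equation}\label{diam}
D\ge\frac{c^2}{6M}.
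\end{equation}

Now let $A=JD^2E(z_0)$ and $d=\det D^2E(z_0)$, so that $A^2=-dI$. Assume by contradiction that $d\ge-c^2$. Then $\|e^{tA}\|\le(1+t)e^{ct}\le3e^2/c$, for $t\in[0,2/c]$. The function $w=z-z_0$ satisfies $|\dot w-Aw|\le c^5+M|w|^2$ and $w(0)=0$, whence
\[
|w(t)|\le6e^2c^{-2}\Bigl(c^5+M\max_{[0,t]}|w|^2\Bigr),\quad\text{for every }t\in[0,2/c].
\]
As long as $M|w|^2\le c^5$, this gives $|w|\le12e^2c^3$, which in turn implies $M|w|^2<c^5$ when $c$ is small. So the latter bounds hold on the whole of $[0,2/c]$, and $D=O(c^3)$, against \eqref{diam}.

We have proved that $d<-c^2$; in particular, $\|D^2E(z_0)^{-1}\|\le c^{-2}$. On the closed disc with center $z_0$ and radius $2c^{-2}|\nabla E(z_0)|\le2c^3$, the map $z\mapsto z-D^2E(z_0)^{-1}\nabla E(z)$ has Lipschitz constant at most $2Mc\le\frac12$, and it sends this disc into itself. Its fixed point $p$ is a critical point with $\det D^2E(p)\le-c^2+O(c^3)$, so $p\in\mathcal P_c$.
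\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-twist}]
We will select a cycle of moderate period and push it inwards. Either the period starts changing, or the cycle comes very close to a saddle. In the second case, the classical logarithmic divergence of the passage time provides the twist.

\smallskip
\paragraph{\textit{Step~1. A family of cycles.}}
By Sard's theorem, the small positive regular values of $E$ form an open set of full measure. For such a value $h$, the outer boundary of $U_h$ is a cycle. The area enclosed by this cycle increases with $h$, tends to $0$ with $h$, and has the period as its derivative. Hence the integral of the period over $[c,2c]$ tends to $0$ with $c$, and the values in this interval whose period exceeds $1/c$ have measure $o(c)$. By \eqref{count}, the $c^6$-neighborhood of $E(\mathcal P_c)$ has measure $O(c^2)$. We can thus find $h_0\in\mathopen]c,2c\mathclose[$ and a cycle $\gamma_{h_0}\subseteq U_{2c}$ such that
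\begin{equation}\label{h0}
\tau(h_0)\le\frac1c,\qquad|h_0-E(p)|\ge c^6,\quad\text{for every }p\in\mathcal P_c .
\end{equation}
On $\gamma_{h_0}$ we have $|\nabla E|>c^6$. Otherwise, Lemma~\ref{lem-saddle} would give some $p\in\mathcal P_c$ within distance $2c^4$ from $\gamma_{h_0}$, and then $|h_0-E(p)|\le2c^8$.

We now move $\gamma_{h_0}$ along $-Y$. As long as $\nabla E$ stays away from zero, we obtain cycles $\gamma_h\subseteq U_{2c}$. By \eqref{glaeser}, there is $h_1\in\mathopen]0,h_0\mathclose[$ such that
\begin{equation}\label{h1}
\min_{\gamma_{h_1}}|\nabla E|=c^{10},\qquad\min_{\gamma_h}|\nabla E|\ge c^{10},\quad\text{for every }h\in[h_1,h_0].
\end{equation}
If $|\tau'|\ge1$ somewhere in $[h_1,h_0]$, let $h_*$ be the largest such point. Then $\tau(h_*)\le1/c+2c\le2/c$, and we are done. So, we assume by contradiction that
\begin{equation}\label{absurd}
|\tau'(h)|<1,\quad\text{for every }h\in[h_1,h_0].
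\end{equation}
In particular $\tau(h_1)\le2/c$, and Lemma~\ref{lem-saddle} applies to $\gamma_{h_1}$.

\smallskip
\paragraph{\textit{Step~2. A decomposition of the period.}}
For $p\in\mathcal P_c$, we choose a matrix $L_p$, with singular values in $[1,\sqrt2/c]$, such that $\frac12D^2E(p)[L_pw,L_pw]=uv$, where $w=(u,v)$. The function
\[
w\mapsto c^{-8}\bigl(E(p+c^4L_pw)-E(p)\bigr)
\]
has the same $2$-jet at $0$ as $uv$, and its derivatives of order $j\ge3$ are $O(c^{3j-8})=O(c)$ on $B_4$. It can thus be written as $\frac12\langle G(w)w,w\rangle$, with $G$ symmetric and $G-G(0)=O(c)$ in $\mathcal C^3$. As in the proof of the Morse lemma, it is reduced to $uv$ by the inverse $\Phi_p$ of the map $w\mapsto(G(0)^{-1}G(w))^{1/2}w$, and $\Phi_p-\id=O(c)$ in $\mathcal C^3(B_3)$. The chart $\kappa_p=p+c^4L_p\Phi_p$, defined on $B_3$, then satisfies
\[
E\circ\kappa_p=E(p)+c^8uv,\qquad|\det D\kappa_p|=c^8\lambda_p\,a_p,
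\]
where $\lambda_p=|\det L_p|\in[1,2c^{-2}]$ and $a_p=1+O(c)$ in $\mathcal C^2(B_3)$. All these estimates are uniform in $p$. The images of the charts have diameter $O(c^3)$, so they are pairwise disjoint.

Let $\chi$ be a fixed smooth function, supported in $B_2$ and equal to $1$ on $B_1$. We set $\chi_p=\chi\circ\kappa_p^{-1}$, extended by zero, and $\chi_0=1-\sum_p\chi_p$. Accordingly, we write
\[
\tau=\tau_0+\sum_{p\in\mathcal P_c}\tau_p,\qquad\tau_0(h)=\int_{\gamma_h}\chi_0\,\mathrm dt,\quad\tau_p(h)=\int_{\gamma_h}\chi_p\,\mathrm dt .
\]
The function $\chi_0$ vanishes within distance $c^4/2$ from $\mathcal P_c$, and $\nabla\chi_0=O(c^{-4})$. By Lemma~\ref{lem-saddle}, we have $|\nabla E|\ge c^6/4$ at the points of $\gamma_{h_1}$ lying in the support of $\chi_0$. Hence \eqref{flux} gives
\begin{equation}\label{tau0}
\tau_0'(h_1)=O(c^{-13}).
\end{equation}

\smallskip
\paragraph{\textit{Step~3. The contribution of the saddles.}}
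Fix $p\in\mathcal P_c$ such that $\gamma_{h_1}$ meets the support of $\chi_p$; for the other saddles, $\tau_p$ vanishes near $h_1$. Set $s(h)=c^{-8}(h-E(p))$. We have $s(h_1)\ne0$, since the orbits lying on the axes of the chart are asymptotic to $p$. In the chart, $\gamma_{h_1}$ consists of one or both of the two arcs forming $\{uv=s(h_1)\}\cap B_3$. By continuity, as $h$ varies, $\gamma_h$ contains the arcs in the same quadrants, as long as $0<|s(h)|<4$.

Along an arc we have $\mathrm dt=\lambda_pa_p\,|\mathrm du/u|$. So, its contribution to $\tau_p(h)$ is $\lambda_p\,\mathcal I(|s(h)|)$, where
\[
\mathcal I(s)=\int_0^{+\infty}b\Bigl(u,\frac su\Bigr)\frac{\mathrm du}u,\qquad b(u,v)=(\chi a_p)(\pm u,\pm v),
\]
the signs being those of the quadrant. Differentiating and substituting $v=s/u$, we get
\[
s\,\mathcal I'(s)=\int_0^2\partial_vb\Bigl(\frac sv,v\Bigr)\mathrm dv .
\]
The right-hand side is bounded. Moreover, replacing $s/v$ by $0$ changes the integrand by $O(\min\{1,s/v\})$, so that $s\,\mathcal I'(s)=-b(0,0)+O(\sqrt s)$. Hence there is $s_0\in\mathopen]0,1\mathclose[$, independent of $c$ and $p$, such that $s\,\mathcal I'(s)\le-\frac12$ for $s\in\mathopen]0,s_0\mathclose[$. We distinguish three cases.

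If $|s(h_1)|\ge s_0$, then $\tau_p'(h_1)=O(\lambda_pc^{-8})=O(c^{-10})$.

If $-s_0<s(h_1)<0$, then $h_1<E(p)<h_0+c^8$, and \eqref{h0} yields $E(p)<h_0$. As $h$ increases from $h_1$ to $E(p)$, the arcs of $\gamma_h$ come arbitrarily close to the critical point $p$. This is excluded by \eqref{h1}, so this case does not occur.

If $0<s(h_1)<s_0$, then
\begin{equation}\label{taup}
\tau_p'(h_1)\le-\frac{\lambda_p\,c^{-8}}{2s(h_1)}\le-\frac1{2(h_1-E(p))}<0 .
\end{equation}

Finally, by \eqref{h1} and Lemma~\ref{lem-saddle}, some $p\in\mathcal P_c$ lies within distance $2c^8$ from $\gamma_{h_1}$. It satisfies $|h_1-E(p)|\le2c^{16}$, so it falls in the third case. Collecting \eqref{count}, \eqref{tau0} and \eqref{taup}, we conclude that
\[
\tau'(h_1)\le-\tfrac14c^{-16}+O(c^{-14}),
\]
which contradicts \eqref{absurd} for small $c$.
\end{proof}

\begin{remark}
When the origin is an isolated critical point of $E$ and $r$ is small, the set $\mathcal P_c$ is empty. Then \eqref{h1} and \eqref{absurd} already contradict Lemma~\ref{lem-saddle}, and Steps~2 and~3 are not needed.
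\hfill$\lhd$
\end{remark}

\section{A Lagrange--Dirichlet theorem via the successor map}\label{section-4}

We are ready for the main result of the paper.

\begin{theorem}\label{main}
Let $f$ be a smooth symplectic map with both multipliers equal to $1$, and assume that its generating function has a strict local minimum or maximum at the origin. Then, every neighborhood of the origin contains an $f$-invariant Jordan curve of class $\mathcal C^1$ surrounding the origin. In particular, the origin is stable.
\end{theorem}

\begin{remark}
The origin is not required to be an isolated fixed point. On the other hand, the extremum has to be strict, as shown by the shear generated by $S(x,y)=y^2/2$. Degeneracy cannot be dropped either: when the multipliers are not real, $S$ has a nondegenerate extremum, and yet the origin may be unstable \cite{AnKa-70,LC-01}. Finally, the converse statement is false for non-isolated fixed points, since every radial function, such as $e^{-1/|z|^2}\sin(1/|z|^2)$, generates a map preserving $|z|$.
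\hfill$\lhd$
\end{remark}

We will use Moser's small twist theorem \cite{Mo-62} in the following form (see also \cite{Or-96}). Notice that the constants are independent of $\beta$ and $\delta$.

\begin{theorem}[Moser]\label{moser}
There are an integer $\ell$ and a number $\varepsilon_0>0$ with the following property. Let $\beta\in\R$ and $\delta\in\mathopen]0,1]$, and consider a smooth embedding of $\T\times[-1,1]$ in $\T\times\R$ of the form
\[
(t,y)\mapsto\bigl(t+\beta+\delta y+\delta F_1(t,y),\;y+\delta F_2(t,y)\bigr),
\]
such that every non-contractible simple closed curve meets its image. If $\|F_1\|_{\mathcal C^\ell}+\|F_2\|_{\mathcal C^\ell}\le\varepsilon_0$, then the graph of some $\mathcal C^1$ function from $\T$ to $[-1,1]$ is invariant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $f^{-1}$ is generated by $-S$, we can assume \ref{S2}. We apply Proposition~\ref{prop-int} with a large integer $n\ge\ell+3$ and, for small $c$, we take the cycle $\gamma$ given by Proposition~\ref{prop-twist}.

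In what follows, $K$ stands for finitely many exponents which depend only on $\ell$, and \textit{not} on $n$, $f$ or $c$. We can therefore suppose that $n$ has been fixed large enough with respect to all of them. The constants implied in $O(\cdot)$ may depend on $n$ and $f$. We say that a function depending on $c$ is \textit{tame} if its $\mathcal C^{\ell+3}$ norm is $O(c^{-K})$.

\smallskip
\paragraph{\textit{Step~1. Polynomial bounds for the action-angle variables.}}
The derivative of $|\nabla E|^2$ along $Y$ has modulus at most $2$. Hence the family $\gamma_h$ through $\gamma$ is defined for $|h-h_*|\le c^{21}$, and it fills an annulus $\mathcal N\subseteq U_{3c}$ on which $|\nabla E|\ge c^{10}/2$. By \eqref{flux} we have $|\tau'|\le8c^{-20}\tau$, while \eqref{wirt}, applied to the velocity, gives $\tau\ge1$. So,
\begin{equation}\label{tau-bounds}
1\le\tau(h)\le3/c,\quad\text{for }|h-h_*|\le c^{21}.
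\end{equation}

Let $\zeta(h)\in\gamma_h$ be an integral curve of $Y$, and set $P(s,h)=\phi_E^s(\zeta(h))$, for $s\in[0,3/c]$. Gronwall's lemma would only bound the derivatives of $P$ exponentially in $1/c$, so we argue differently. Since $E(P(s,h))=h$, there is a function $\eta(s,h)$, vanishing at $s=0$, such that
\begin{equation}\label{P}
\partial_sP=X_E(P),\qquad\partial_hP=Y(P)-\eta\,X_E(P).
\end{equation}
In particular, $\det DP=1$. In the coordinates $(s,h)$ we have $Y=\partial_h+\eta\,\partial_s$, whose divergence is $\partial_s\eta$. Thus, recalling \eqref{flux},
\begin{equation}\label{eta}
\eta(s,h)=\int_0^s(\dive Y)(P(s',h))\,\mathrm ds',\qquad\tau'(h)=\eta(\tau(h),h).
\end{equation}
On $\mathcal N$, the derivatives of $Y$ of order $j$ are $O(c^{-10(j+1)})$. If the derivatives of $P$ up to order $j$ are bounded by a power of $1/c$, then \eqref{eta} shows that the same is true for $\eta$. By \eqref{P} and \eqref{eta}, it is then true for the derivatives of $P$ and $\tau$ up to order $j+1$. By induction, all the derivatives of $P$ and $\tau$ are bounded by powers of $1/c$, with exponents depending only on their order.

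We define $\mathcal A(h)=\int_{h_*}^h\tau$ and introduce on $\mathcal N$ the symplectic coordinates $(\theta,\rho)$, with $\theta\in\T$, by
\[
z=Z(\theta,\rho)=P(\theta\,\tau(h),h),\qquad\rho=\mathcal A(h).
\]
By \eqref{tau-bounds}, the functions $\mathcal A^{-1}$, $Z$ and $DZ$ are tame. Subtracting from $H$ the function $R(t,Z(0,0))$, which does not affect the equations, we obtain the Hamiltonian
\[
\mathcal H(t,\theta,\rho)=\mathcal A^{-1}(\rho)+\mathcal R(t,\theta,\rho).
\]
Since $\mathcal R(t,0,0)=0$, property \ref{E3} gives $\|\mathcal R\|_{\mathcal C^{\ell+3}}=O(c^{n-K})$.

\smallskip
\paragraph{\textit{Step~2. The angle as independent variable.}}
By \eqref{tau-bounds}, we have $\dot\theta=\partial_\rho\mathcal H\ge c/4$. We can then proceed as in \cite[Section~2]{FeFoSf-24}. For $|h-h_*|\le c^{21}/2$, the equation $\mathcal H(t,\theta,\rho)=h$ has a unique solution $\rho=\Psi(\theta,t,h)$, which is smooth and $1$-periodic in both $\theta$ and $t$. Along a solution, $\mathrm d\mathcal H/\mathrm dt=\partial_t\mathcal H$. Hence the time $t$ and the energy $h=\mathcal H$, as functions of $\theta$, solve
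\begin{equation}\label{Psi}
\frac{\mathrm dt}{\mathrm d\theta}=\partial_h\Psi(\theta,t,h),\qquad-\frac{\mathrm dh}{\mathrm d\theta}=\partial_t\Psi(\theta,t,h),
\end{equation}
and conversely. The Poincar\'e map $\mathcal S$ of \eqref{Psi}, from $\theta=0$ to $\theta=1$, is the successor map of $H$ relative to the arc $\zeta$. As $\Psi$ is periodic in $t$, the map $\mathcal S$ preserves the integral of $h\,\mathrm dt$ along closed curves of the cylinder. Therefore every non-contractible simple closed curve in its domain meets its image.

By implicit differentiation, $\Psi$ is tame. The identity $\Psi=\mathcal A\bigl(h-\mathcal R(t,\theta,\Psi)\bigr)$ then shows that
\begin{equation}\label{Psi1}
\Psi(\theta,t,h)=\mathcal A(h)+\Psi_1(\theta,t,h),\qquad\|\Psi_1\|_{\mathcal C^{\ell+3}}=O(c^{n-K}).
\end{equation}

\smallskip
\paragraph{\textit{Step~3. An invariant curve for the successor map.}}
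We know that $|\tau'(h_*)|\ge1$ and that $\tau$ is tame. So there is a universal exponent $K_0\ge22$ such that, setting $\delta=c^{K_0}$, we have $|\tau'|\ge\frac12$ for $|h-h_*|\le4\delta$. Let $\beta=\tau(h_*)$. The relation
\[
\tau(h)=\beta+\delta y
\]
defines a tame change of variable $h=h(y)$, for $y\in[-2,2]$, and \eqref{Psi} becomes
\[
\frac{\mathrm dt}{\mathrm d\theta}=\beta+\delta y+\delta G_1,\qquad\frac{\mathrm dy}{\mathrm d\theta}=\delta G_2,
\]
with $G_1=\delta^{-1}\partial_h\Psi_1$ and $G_2=-\delta^{-2}\tau'\,\partial_t\Psi_1$. By \eqref{Psi1}, both functions are $O(c^{n-K})$ in $\mathcal C^{\ell+1}$.

The solutions starting with $|y|\le1$ are thus defined for $\theta\in[0,1]$. The derivatives of the vector field in $(t,y)$, of orders from $1$ to $\ell+1$, are bounded uniformly in $c$. Comparing with the system where $G_1=G_2=0$, we get from Gronwall's lemma that $\mathcal S$ has the form considered in Theorem~\ref{moser}, with
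\[
\|F_1\|_{\mathcal C^\ell}+\|F_2\|_{\mathcal C^\ell}=O(c^{n-K}).
\]
For small $c$, the successor map therefore has an invariant graph $\Gamma$ of class $\mathcal C^1$.

\smallskip
\paragraph{\textit{Step~4. Back to the map $f$.}}
The solutions of \eqref{Psi} starting from $\Gamma$ sweep out an embedded $\mathcal C^1$ torus, on which $(\theta,t)$ is a homotopy equivalence onto $\T^2$. Through $\rho=\Psi(\theta,t,h)$ and $z=Z(\theta,\rho)$, we regard it as a torus $\mathcal K\subseteq\T\times\mathcal N$, invariant for the system $\dot t=1$, $\dot z=J\nabla_zH(t,z)$.

Since $\dot t=1$, the map $t\colon\mathcal K\to\T$ is a submersion, hence a fibration. It is surjective on fundamental groups, so its fibres are connected. The fibre over $t=0$ is then an $f$-invariant Jordan curve of class $\mathcal C^1$ in $\mathcal N$. Its homotopy class generates the kernel of $t_*$, so $\theta$ has degree $\pm1$ on it. Thus this curve, like $\gamma$, surrounds the origin.

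The curve lies in $U_{3c}$, which shrinks to the origin as $c\to0^+$. The region it bounds is mapped by $f$ onto itself, and stability follows.
\end{proof}

\section{Stability of resonant periodic solutions}\label{section-5}

We begin with the criterion stated in the Introduction.

\begin{proof}[Proof of Corollary~\ref{cor-intro}]
The origin is stable for $f$ if and only if it is stable for $f^q$, so we can assume $q=1$. By \cite{DaOr-94}, a stable isolated fixed point of an orientation-preserving local homeomorphism of the plane has index $1$.

Conversely, let the index be $1$. The map $\frac12(\id+f)$ is an orientation-preserving local diffeomorphism. By \eqref{gen}, the origin is then an isolated zero of $\nabla S$, with local degree $1$. This degree equals $\dim C_0-\dim C_1+\dim C_2$, where $C_j$ are the critical groups of $S$ at the origin; moreover, $C_0\ne0$ only at a local minimum and $C_2\neq0$ only at a local maximum (see \cite[Chapter~8]{MaWi-89}). So the origin is a local extremum. It is strict, being an isolated critical point, and Theorem~\ref{main} applies.
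\end{proof}

Together with Herman's theorem, this shows that the indices of the iterates can fail to detect instability only for Liouville frequencies.

\begin{corollary}
Let $f$ be a smooth symplectic map, and assume that the origin is an isolated fixed point of index $1$ for every iterate of $f$. Then, either the origin is stable, or its multipliers are $e^{\pm2\pi i\alpha}$ with $\alpha$ a Liouville number.
\end{corollary}

\begin{proof}
A hyperbolic fixed point has index $-1$ for $f^2$, so the multipliers are $e^{\pm2\pi i\alpha}$ with $\alpha\in\R$. If $\alpha$ is rational, we use Corollary~\ref{cor-intro}. If $\alpha$ is Diophantine, the origin is stable by \cite{FaKr-09}.
\end{proof}

We end with two classes of differential equations for which a sign condition is enough.

\begin{theorem}\label{thm-ode}
Let $g(t,x)$ and $H(t,z)$ be of class $\mathcal C^\infty$ and $T$-periodic in $t$.
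\begin{enumerate}[leftmargin=30pt,label=\textup{(\roman*)}]
\item If $\partial_xg(t,0)=0$ and $x\,g(t,x)>0$, for every $t$ and every small $x\ne0$, then the equilibrium $x=0$ of $\ddot x+g(t,x)=0$ is stable.
\item If $D_z^2H(t,0)=0$ and $\langle\nabla_zH(t,z),z\rangle>0$, for every $t$ and every small $z\neq0$, then the equilibrium $z=0$ of $\dot z=J\nabla_zH(t,z)$ is stable.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases the Poincar\'e map $f$ is a smooth symplectic map satisfying \ref{S1}. By Corollary~\ref{cor-intro}, it is enough to check that the origin is an isolated fixed point of index $1$.

(i) Let $\epsilon=1/(2T^2)$ and $g_s(t,x)=(1-s)g(t,x)+s\epsilon x$, for $s\in[0,1]$. There is $r>0$ such that $0<x\,g_s(t,x)\le\epsilon x^2$ whenever $0<|x|\le r$. Let $x$ be a $T$-periodic solution of $\ddot x+g_s(t,x)=0$ with $\|x\|_\infty\le r$. Since $g_s(t,x(t))$ has zero mean, $x$ vanishes somewhere, and so does $\dot x$. Hence
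\[
\|x\|_\infty\le T\|\dot x\|_\infty\le T^2\|\ddot x\|_\infty\le\tfrac12\|x\|_\infty,
\]
so that $x=0$. The origin is therefore an isolated fixed point, uniformly in $s$. Its index is the same as for $\ddot x+\epsilon x=0$, that is, $1$.

(ii) Small nontrivial solutions rotate clockwise with angular speed $\langle\nabla_zH,z\rangle/|z|^2\in\mathopen]0,2\pi/T\mathclose[$. So $z-sf(z)\ne0$, for every small $z\ne0$ and every $s\in[0,1]$, and the conclusion follows.
\end{proof}

\begin{remark}
Theorem~\ref{thm-ode} covers, for instance, the equation
\[
\ddot x+x\exp\Bigl(-\frac{2+\sin t}{x^2}\Bigr)=0 .
\]
Its Taylor series at $x=0$ is that of the unstable equation $\ddot x=0$, so no criterion based on normal form coefficients can apply to it.
\hfill$\lhd$
\end{remark}

\begin{thebibliography}{99}

\bibitem{AhEl-90} D.~Aharonov, U.~Elias, Parabolic fixed points, invariant curves and action-angle variables, Ergodic Theory Dynam. Systems 10 (1990) 231--245.

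\bibitem{AnKa-70} D.~V. Anosov, A.~B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, Trans. Moscow Math. Soc. 23 (1970) 1--35.

\bibitem{BeGi-94} G.~Benettin, A.~Giorgilli, On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms, J. Statist. Phys. 74 (1994) 1117--1143.

\bibitem{CaMe-99} H.~E. Cabral, K.~R. Meyer, Stability of equilibria and fixed points of conservative systems, Nonlinearity 12 (1999) 1351--1362.

\bibitem{DaOr-94} E.~N. Dancer, R.~Ortega, The index of Lyapunov stable fixed points in two dimensions, J. Dynam. Differential Equations 6 (1994) 631--637.

\bibitem{FaKr-09} B.~Fayad, R.~Krikorian, Herman's last geometric theorem, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009) 193--219.

\bibitem{FaSa-05} B.~Fayad, M.~Saprykina, Weak mixing disc and annulus diffeomorphisms with arbitrary Liouville rotation number on the boundary, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 38 (2005) 339--364.

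\bibitem{FeFoSf-24} G.~Feltrin, A.~Fonda, A.~Sfecci, A Poincar\'e--Birkhoff theorem for multivalued successor maps with applications to periodic superlinear Hamiltonian systems, arXiv preprint (2024).

\bibitem{Gl-63} G.~Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, Ann. Inst. Fourier (Grenoble) 13 (1963) 203--210.

\bibitem{HaLuWa-06} E.~Hairer, C.~Lubich, G.~Wanner, Geometric Numerical Integration, 2nd ed., Springer, Berlin, 2006.

\bibitem{Le-91} M.~Levi, Quasiperiodic motions in superquadratic time-periodic potentials, Comm. Math. Phys. 143 (1991) 43--83.

\bibitem{LC-01} T.~Levi-Civita, Sopra alcuni criteri di instabilit\`a, Ann. Mat. Pura Appl. (3) 5 (1901) 221--307.

\bibitem{MaWi-89} J.~Mawhin, M.~Willem, Critical Point Theory and Hamiltonian Systems, Springer, New York, 1989.

\bibitem{Mo-62} J.~Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962) 1--20.

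\bibitem{NuOr-00} D.~N\'u\~nez, R.~Ortega, Parabolic fixed points and stability criteria for nonlinear Hill's equation, Z. Angew. Math. Phys. 51 (2000) 890--911.

\bibitem{Or-96} R.~Ortega, Asymmetric oscillators and twist mappings, J. London Math. Soc. (2) 53 (1996) 325--342.

\bibitem{Si-82} C.~Sim\'o, Stability of degenerate fixed points of analytic area preserving mappings, Ast\'erisque 98--99 (1982) 184--194.

\bibitem{Ya-16} J.~Yan, Existence of periodic points near an isolated fixed point with Lefschetz index one and zero rotation for area preserving surface homeomorphisms, Ergodic Theory Dynam. Systems 36 (2016) 2293--2333.

\bibitem{Yo-69} J.~A. Yorke, Periods of periodic solutions and the Lipschitz constant, Proc. Amer. Math. Soc. 22 (1969) 509--512.

\end{thebibliography}

\end{document}
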